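# A Shape-Independent Law of Energy Gradient for Instabilities of Duct Flows

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dou's second law of energy gradient asserts that a flow is unstable to some disturbance once the ratio $K$ of the transverse to the streamwise gradient of total energy exceeds a critical value. The law was inferred from experiments, and the critical value was allowed to depend on the geometry. Here a finite-time form of the law is proved from the Navier–Stokes equations, with one critical value for all simply connected ducts, smooth or rough. The disturbance is a single streamwise vortex whose energy per unit length is any prescribed multiple of $\nu^2$, however small. With a trigger of size $\exp(-K^{\gamma/4})$, it produces a three-dimensional wave whose transverse energy is larger than its own by a factor of order $K^{1/2-\gamma}$, for any $0<\gamma\le2/5$. The mechanism is a long-wave instability of localized streaks which has no amplitude threshold. An example shows that simple connectivity cannot be dropped.

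## Introduction

Laminar flow in a duct breaks down at a Reynolds number which depends on the cross-section. Ryan and Johnson [1] and Hanks [2] sought a local parameter that would remove this dependence. Dou [3,4] interpreted Hanks's parameter as a ratio $K$ of energy gradients; see [5] for the history. He observed that pipe and channel experiments give nearly the same critical value, about 385, and stated as a law that $K>K_c$ implies instability [3]. The law was not derived from the equations of motion.

The accepted route to breakdown has two stages. Streamwise vortices create streaks by lift-up [6], and the streaks become unstable to three-dimensional waves [7]. Bedrossian, Germain and Masmoudi [8] followed solutions near Couette flow into the first stage, but not through the second.

For the circular pipe there are two recent results. Chen, Masmoudi, Wei and Zhang [9] proved stability for disturbances of size $c\,Re^{-1}$ in $H^2$, and showed that the exponent is sharp for displacement of the mean profile. Bian, Grenier, Iooss and Yang [10] reported computer-assisted travelling waves at relative $L^2$ distance about $2704\,Re^{-1}$ from the laminar flow.

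In this paper both stages are proved for every simply connected duct, with constants independent of its shape. The relative $L^2$ amplitude of the vortex can be any multiple of $K^{-1}$. The result concerns a finite time interval. It does not establish sustained turbulence or the value 385.

## Energy Gradient Theory

Let $x$ be the coordinate along the duct, and let $\mathbf r=(y,z)$ range over a bounded cross-section $\Omega$. Choose units in which the density, the viscosity $\nu$ and the radius of the largest inscribed disc equal one. A pressure gradient $-G$ drives the flow $Ue_x$, where

$$U=Gu,\qquad -\Delta u=1,\qquad u\in H_0^1(\Omega).$$

The total energy $p+U^2/2$ has transverse gradient $U\nabla U$ and streamwise gradient $-G$. The maximum of the energy gradient parameter is therefore

$$K=\sup_\Omega\frac{U|\nabla U|}{G}=G\sup_\Omega u|\nabla u|. \tag{1}$$

A disturbance $v$ is periodic in $x$, vanishes on the wall, and satisfies

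$$\partial_tv+U\partial_xv+(v\cdot\nabla U)e_x+v\cdot\nabla v+\nabla p=\Delta v+f,\qquad \operatorname{div}v=0. \tag{2}$$

Norms are taken per unit length, and $\|\cdot\|$ is the $L^2$ norm. We write $v_\perp$ for the transverse components and $v^{\ne}$ for $v$ minus its mean in $x$.

**Lemma 1.** *Let $\Omega$ be simply connected and let $d$ be the distance to the wall. Then $u\le22\sqrt d$ and $3G/64\le K\le968\,G$. If $\Omega$ is convex, then $|\nabla u|\le46$.*

*Proof.* We use the hyperbolic metric, as in [11]. The Green function is $(2\pi)^{-1}\log\coth H$, where $H$ is the hyperbolic distance of curvature $-4$. By Koebe's theorem the density of this metric is at least $1/(4d)$. Hence, at Euclidean distance $t$ from a point with wall distance $d$,

$$4H\ge\int_0^t\frac{ds}{\min(1,d+s)}.$$

This is at least $t$. It is also at least $\log(t/d)$ for $t\le1$, and at least $\log(1/d)+t-1$ for $t\ge1$. Since $\log\coth H\le2e^{-2H}/(1-e^{-4H})\le2e^{-2H}(1+t)/t$,

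$$u\le2\sqrt d\left[\int_0^1\frac{1+t}{\sqrt t}\,dt+\int_1^\infty(1+t)e^{-(t-1)/2}dt\right]<22\sqrt d.$$

The function $u(\mathbf r')+|\mathbf r'-\mathbf r|^2/4$ is positive and harmonic for $|\mathbf r'-\mathbf r|<d$. Thus $|\nabla u|\le2u/d$ and $u|\nabla u|\le968$.

On the circle of radius $1/2$ concentric with an inscribed unit disc, $u\ge3/16$ and the mean radial derivative is $-1/4$. So this circle contains a point $\mathbf r_0$ with

$$g:=|\nabla u(\mathbf r_0)|\ge1/4, \tag{3}$$

which gives the lower bound on $K$.

For convex $\Omega$, let $\eta$ be the distance from a supporting line. Comparison with $23\eta-\eta^2/2$ on $\Omega\cap\{\eta<1\}$ gives $u\le23d$. ∎

Interior estimates for harmonic functions now bound each derivative of $u$ within distance $1/4$ of $\mathbf r_0$ by an absolute constant.

## Laws of Energy Gradient for Flow Instability

An inviscid wave with pressure $p(\mathbf r)e^{ik(x-ct)}$ on a parallel flow $W(\mathbf r)e_x$ satisfies [12]

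$$-\operatorname{div}\frac{\nabla p}{(W-c)^2}+\frac{k^2p}{(W-c)^2}=0. \tag{4}$$

**Law of streak instability (unbounded shear):**

*Let $W=y+h$ on $\mathbb R^2$, where $h$ is real and smooth and decays, with its derivatives, faster than every exponential. Suppose that $\int h=0$ and $\int(y^2-W^2)>0$. Then for every small $k>0$, Eq. (4) has a nonzero exponentially decaying solution with*

$$c\sim e^{i\pi/4}\left(\frac{m}{2\pi}\log\frac1k\right)^{1/4},\qquad m=3\int(y^2-W^2)+4\|\partial_z(-\Delta)^{-1/2}h\|^2. \tag{5}$$

No lower bound on the size of $h$ is required. The closest earlier result is the long-wave instability of a defect independent of $z$, due to Lerner and Knobloch [13].

**Second law of energy gradient (duct flows):**

*Fix $M>0$ and $0<\gamma\le2/5$. There are positive constants $K_c,c_0,\alpha,C_j$, depending only on $M$ and $\gamma$, with the following property. Let $\Omega$ be any bounded simply connected cross-section, let $K\ge K_c$, and put $\delta=K^{-\gamma}$ and $T=\delta^2$. Then Eq. (2) has a solution on $[0,T]$, of period $2\pi\delta/\alpha$ in $x$, such that $v(0)$ is a smooth, compactly supported, transverse vortex independent of $x$, and*

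$$\|v(0)\|\le2M,\qquad\|\nabla^jv(0)\|\le C_j\delta^{-j},\qquad\|f\|_{L^2(0,T;H^{-1})}\le\exp(-K^{\gamma/4}), \tag{6}$$

$$\|v_\perp^{\ne}(T)\|^2\ge c_0K^{1/2-\gamma}. \tag{7}$$

*If $\Omega$ is convex, no force is needed. It suffices to add, at one instant, a solenoidal field of norm at most $\exp(-K^{\gamma/4})$. Every subsequent Leray–Hopf solution then satisfies (7).*

Unforced motion independent of $x$ can only lose transverse energy, so lift-up alone cannot account for (7). In dimensional terms, the vortex has energy at most $2M^2\nu^2$ per unit length, whatever the duct and the pressure gradient.

## Proof of the Law of Streak Instability

**Uniform shear:** For $\operatorname{Im}c>0$ put

$$Y=y-c,\qquad D=k^2-\Delta,\qquad\Gamma=D^{-1},\qquad A_W(c)=D+\frac{2\nabla W\cdot\nabla}{W-c}.$$

Eq. (4) is equivalent to $A_Wp=0$. The operator $Q=Y^{-1}\partial_y$ satisfies $[D,Q]=2Q^2$, so

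$$(D-2Q)(D+2Q)=D^2.$$

Thus $A_y=D+2Q$ has the left inverse $\Gamma-2\Gamma^2Q:H^{-1}\to H^1$. For fixed $k$, it is bounded uniformly when $\operatorname{Im}c$ is bounded below. Since $A_y\to D$ as $\operatorname{Im}c\to\infty$, the method of continuity shows that it is the inverse. Using $Y\Gamma=\Gamma Y-2\partial_y\Gamma^2$, we obtain the Green operator of (4) for $W=y$:

$$\mathcal G=A_y^{-1}Y^2=Y\Gamma Y-2\Gamma^2. \tag{8}$$

The difference $A_W-A_y:H^1\to H^{-1}$ is compact. Its norm tends to zero as $|c|\to\infty$ with $\operatorname{Im}c$ bounded below. The analytic Fredholm theorem gives a fact needed later:

(F) *For each $k>0$, $A_W(c)$ is invertible outside a countable set of $c$. On a horizontal line in the upper half-plane that avoids this set, its inverse is uniformly bounded.*

**The logarithmic term:** Put

$$\mathcal Dp=(kp,\partial_yp,\partial_zp),\qquad b=(W-c)^{-2}-Y^{-2},\qquad\mu=e^{-|\mathbf r|},\qquad B=b/\mu^2.$$

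Let $\mathcal D^\dagger$ be the transpose of $\mathcal D$. If $0\ne\xi\in L^2$ solves

$$\xi+\mathcal KB\xi=0,\qquad\mathcal K=\mu\mathcal D\mathcal G\mathcal D^\dagger\mu, \tag{9}$$

then $p=-\mathcal G\mathcal D^\dagger\mu B\xi$ satisfies $\mu\mathcal Dp=\xi$ and solves (4).

We separate a divergent rank-one part of $\mathcal K$, as Simon did for weakly coupled Schrödinger operators [14]. Let $k\le1/2$, $|c|\ge1$, $\operatorname{Im}c\ge|c|/2$, and $L=(2\pi)^{-1}\log(1/k)$. The convolution kernels of $\Gamma$ and $\Gamma^2$, denoted by $\Gamma_1$ and $\Gamma_2$, satisfy

$$|\Gamma_1-L|\le C(1+|\log|\mathbf r||),\quad|\nabla\Gamma_1|\le\frac C{|\mathbf r|},\quad|\Gamma_2|\le\frac1{4\pi k^2},\quad\nabla\Gamma_2=-\frac{\mathbf r}2\Gamma_1 .$$

Each factor $Y$ costs $O(|c|)$, since powers of $y$ are absorbed by $\mu$. So the entries of $\mathcal K$ containing a factor $k$ have norm $O(|c|^2)$. For $i,j\in\{y,z\}$,

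$$-\partial_iY\Gamma Y\partial_j=\delta_{iy}\delta_{jy}\Gamma+\delta_{jy}Y\partial_i\Gamma-\delta_{iy}\partial_j\Gamma Y-Y\partial_i\partial_j\Gamma Y,$$

while $2\partial_i\partial_j\Gamma^2$ has kernel $-\delta_{ij}\Gamma_1-r_i\partial_j\Gamma_1$. Also $\|\partial_i\partial_j\Gamma\|\le1$. The terms containing $L$ cancel except in the $zz$ entry. With $\phi=(0,0,\mu)$ and the bilinear pairing $\langle\cdot,\cdot\rangle$,

$$\mathcal K=-L\phi\langle\phi,\cdot\rangle+\mathcal K',\qquad\|\mathcal K'\|\le C|c|^2,\qquad\mathcal K'_{zz}=-c^2\mu\,\partial_z^2\Gamma\mu+O(|c|). \tag{10}$$

The constants are independent of $k$.

**The dispersion relation:** Taylor's theorem gives

$$b=2c^{-3}h+3c^{-4}(W^2-y^2)+O\big(|c|^{-5}(1+y^2)|h|\big).$$

Hence $\|B\|=O(|c|^{-3})$ and $\|\mathcal K'B\|=O(|c|^{-1})$. For large $|c|$, the function $\xi=(1+\mathcal K'B)^{-1}\phi$ solves (9) provided that

$$L\langle\phi,B(1+\mathcal K'B)^{-1}\phi\rangle=1. \tag{11}$$

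By the Neumann series and $\int h=0$, the pairing equals

$$\int b-\langle B\phi,\mathcal K'B\phi\rangle+O(|c|^{-5})=-c^{-4}\Big[3\int(y^2-W^2)+4\langle h,-\partial_z^2\Gamma h\rangle\Big]+O(|c|^{-5}).$$

The bracket tends to $m>0$ as $k\to0$. Put $c=L^{1/4}\zeta$. The left side of (11) is analytic near $\zeta=m^{1/4}e^{i\pi/4}$ and converges uniformly there to $-m\zeta^{-4}$. Rouché's theorem gives a root satisfying (5).

By (8), $e^{k|\mathbf r|/2}p\in H^1$. The equation $A_Wp=0$ gives the same decay for all derivatives. ∎

The velocity of the wave is

$$\Phi_\perp=-\frac{\nabla p}{ik(W-c)},\qquad\Phi_x=-\frac{\Phi_\perp\cdot\nabla W+ikp}{ik(W-c)}. \tag{12}$$

It is solenoidal, and it grows like $e^{\lambda t}$ with $\lambda=-ikc$.

## Proof of the Second Law

The wave is built in the whole plane and then cut off far from the wall. Only the mean flow is solved for in the duct, where energy estimates suffice. Building nonlinear solutions from an unstable mode, with a very small force, follows an idea of Grenier and Nguyen [15,16].

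Below, $C$ and $\kappa$ are positive constants depending only on $M$ and $\gamma$. The symbol $o(1)$ refers to $K\to\infty$, uniformly in $\Omega$.

**The streak:** The radial vortex

$$V=M\nabla^\perp\psi,\qquad\psi=(1+s)^{-1}e^{-|\mathbf r|^2/(4(1+s))},$$

solves the planar Navier–Stokes equations with unit viscosity, and $\|V(0)\|^2=\pi M^2$. Define $h$ by

$$\partial_sh+V\cdot\nabla h-\Delta h=-V\cdot e_y,\qquad h(0)=0.$$

For $0\le s\le1$, $h$ and its derivatives decay faster than every exponential. Integration by parts gives

$$\int h=0,\qquad\frac d{ds}\int(2yh+h^2)=-2\|\nabla h\|^2.$$

Since $h\not\equiv0$, the law of streak instability applies to $W=y+h(1)$. Fix a small wavenumber $k=\alpha$, with its $\lambda$ and $\Phi$. These depend only on $M$.

**Local variables:** Take the origin at the point $\mathbf r_0$ of (3), with the $y$ axis along $\nabla u(\mathbf r_0)$, and move with speed $U(\mathbf r_0)$. Use $\delta$ as the unit of length and $g\delta G$ as the unit of velocity. By Lemma 1, the viscosity becomes

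$$\varepsilon=(g\delta^2G)^{-1}\asymp K^{-1+2\gamma}.$$

Put $s=t/\delta^2$. The time in the new units is $\tau=(s-1)/\varepsilon\le0$. The original squared norm $\|v\|^2$ is $\varepsilon^{-2}$ times the new one. The laminar profile becomes

$$w_0=\frac{u(\mathbf r_0+\delta\mathbf r)-u(\mathbf r_0)}{g\delta}.$$

Put $\rho=\delta^{-1/3}$ and $I=[-\rho,0]$. Then $\varepsilon\rho\to0$ and $\delta\rho^2\to0$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ beyond $2$, and let $\chi_j=\chi(|\mathbf r|/(2^j\rho))$.

The function $\hat w=y+\chi_2(w_0-y)$ differs from $y$ by $O(\delta\rho^2)$ in $W^{3,\infty}$. Define $\hat h$ like $h$, with source $-V\cdot\nabla\hat w$. Standard parabolic estimates give $\hat h-h=o(1)$ in $W^{2,\infty}$, and $|\nabla^j\hat h|\le Ce^{-|\mathbf r|}$ for $j\le2$. The flow

$$\mathbf U_b=we_x+\varepsilon V_b,\qquad w=w_0+\chi_1\hat h,\qquad V_b=M\nabla^\perp(\chi_1\psi),$$

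solves the duct equations up to a force $O(e^{-\rho})$ supported in $2\rho\le|\mathbf r|\le4\rho$. Its initial disturbance satisfies the first two bounds in (6).

In the whole plane define

$$\mathbf U=(\hat w+\hat h)e_x+\varepsilon V\quad(\tau\in I),\qquad\mathbf U=We_x\quad(\tau\notin I).$$

Then $\mathbf U=\mathbf U_b$ for $\tau\in I$ and $|\mathbf r|\le2\rho$. Also $Z=\mathbf U-We_x$ is $o(1)$ in $L^\infty_\tau W^{2,\infty}$, and $Z_\perp=O(\varepsilon)$.

**The linear estimate:** On the harmonic $e^{in\alpha x}$, $n\ne0$, let $\nabla$, $\operatorname{div}$ and $\Delta$ be three-dimensional, with $\partial_x=in\alpha$. Thus $\Gamma=(-\Delta)^{-1}$. Put

$$\mathcal L_n=\partial_\tau+\mathbf U\cdot\nabla-\varepsilon\Delta+\mathcal A,\qquad\mathcal Av=(1+2\nabla\Gamma\operatorname{div})(v\cdot\nabla\mathbf U).$$

A direct calculation gives

$$\operatorname{div}\mathcal L_nv=(\partial_\tau+\mathbf U\cdot\nabla-\varepsilon\Delta)\operatorname{div}v. \tag{13}$$

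On solenoidal fields, $\mathcal L_n$ is the linearized Navier–Stokes operator with the pressure eliminated. We use the space-time norms

$$\|v\|_X=\|v\|_{L^\infty L^2}+\|v\|_{L^2L^2}+\varepsilon^{1/2}\|\nabla v\|_{L^2L^2},$$

$$\|f\|_{X'}=\inf_{f=f_0+\operatorname{div}F}\big(\|f_0\|_{L^2L^2}+\varepsilon^{-1/2}\|F\|_{L^2L^2}\big).$$

By (F), we can choose $0<\sigma<\operatorname{Re}\lambda$ so that the line $\operatorname{Im}c=\sigma/\alpha$ avoids the exceptional sets of all the wavenumbers $n\alpha$, $n\ge1$. With $\langle\mathbf r\rangle=(1+|\mathbf r|^2)^{1/2}$, put

$$\sigma_0=\sigma,\qquad\sigma_n=\sigma\min(|n|,n_0),\qquad\omega_n=e^{\theta\langle\mathbf r\rangle-\sigma_n\tau}\quad(n\ne0).$$

**Lemma 2.** *There are $n_0$ and $0<\theta<\alpha/10$, depending only on $M$, such that for large $K$ and all $n\ne0$ the equation $\mathcal L_nv=f$ on $\mathbb R\times\mathbb R^2$ has a unique solution with*

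$$\|\omega_nv\|_X\le C\|\omega_nf\|_{X'}.$$

*If $f$ is solenoidal, so is $v$.*

*Proof.* By complex conjugation we may take $k=n\alpha>0$.

Conjugation by $e^{\theta\langle\mathbf r\rangle}$ replaces $\nabla$ by $\nabla-\theta\nabla\langle\mathbf r\rangle$. Since $\|p\|\le\|\nabla p\|/\alpha$, it changes the Dirichlet form by a relative amount $O(\theta/\alpha)$. By the Lax–Milgram lemma, it changes each $\partial_i\Gamma\partial_j$ by $O(\theta/\alpha)$ in norm on $L^2$. Hence $\mathcal A$ and the projector $P=1+\nabla\Gamma\operatorname{div}$ are bounded in the weighted space, uniformly in $n$ and $\theta$.

Consider $\partial_\tau+\sigma_n+\mathbf U\cdot\nabla-\varepsilon\Delta$. The unbounded part of its coefficients is purely imaginary and drops out of the energy identity. Its inverse is therefore uniformly bounded from $X'$ to $X$, and has norm at most $1/\sigma_n$ on $L^2L^2$. The spatial weight changes this operator by $O(\varepsilon^{1/2})$ from $X$ to $L^2L^2$. If $n_0$ is large, a Neumann series proves the estimate for all $n\ge n_0$.

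For each of the finitely many $n<n_0$, removing $Z$ and the spatial weight changes the operator by $O(\theta)+o(1)$ from $X$ to $L^2L^2$. It suffices, then, to treat $\mathbf U=We_x$ and $\theta=0$. Take the Fourier transform in $\tau$, and put

$$H_0=ik(W-c),\qquad H=H_0-\varepsilon\Delta,\qquad\operatorname{Im}c=\sigma/\alpha.$$

We must solve $v+H^{-1}\mathcal Av=\varphi$ in $L^2$, uniformly in $\operatorname{Re}c$. With $p=2ik\Gamma(v_\perp\cdot\nabla W)$, this reads

$$v_\perp=\varphi_\perp-H^{-1}\nabla_\perp p,\qquad v_x=\varphi_x-H^{-1}(v_\perp\cdot\nabla W+ikp),$$

$$p+2ik\Gamma(\nabla W\cdot H^{-1}\nabla p)=2ik\Gamma(\nabla W\cdot\varphi_\perp). \tag{14}$$

With $H_0$ in place of $H$, the operator on the left of (14) is $\Gamma A_W(c)$. By (F), it is uniformly invertible on $H^1$. Now

$$H^{-1}-H_0^{-1}=\varepsilon H_0^{-1}\Delta H^{-1},\qquad\|\nabla H^{-1}\|\le(\varepsilon\sigma_n)^{-1/2},$$

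and $\nabla W/(W-c)$ is uniformly bounded in $W^{1,\infty}$. The two operators thus differ by $O(\varepsilon^{1/2})$ on $H^1$, and (14) is uniformly solvable. Plancherel's theorem gives the $L^2L^2$ bound on $v$. The energy estimate, with $\mathcal Av$ as a source, gives the $X$ bound.

The last assertion follows from (13) and uniqueness for the transport-diffusion operator. ∎

**The growing wave:** Let $\mathcal W=e^{\lambda\tau}\Phi$. On $I$,

$$\mathcal L_1\mathcal W=-\varepsilon\Delta\mathcal W+Z\cdot\nabla\mathcal W+(1+2\nabla\Gamma\operatorname{div})(\mathcal W\cdot\nabla Z).$$

This field is solenoidal by (13). Since $\sigma<\operatorname{Re}\lambda$, its product with $\omega_1$ is $o(1)$ in $L^2(I;H^1)$. Define

$$v^L=\mathcal W-\mathcal L_1^{-1}(1_I\mathcal L_1\mathcal W).$$

Then $\mathcal L_1v^L=0$ on $I$. The commutator of $\mathcal L_1$ with a spatial derivative is bounded from weighted $X$ to weighted $L^2L^2$. So Lemma 2, applied to difference quotients, also bounds the gradient of the correction. Thus $\omega_1v^L$ is bounded in $L^\infty(I;H^1)\cap L^2(I;H^1)$, and

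$$\|\omega_1v^L\|_{L^4(I\times\mathbb R^2)}\le C,\qquad\|v^L(0)-\Phi\|=o(1). \tag{15}$$

**The mean flow:** In the rescaled cross-section, for $\tau\in I$, let $v_0=\eta e_x+q$ solve

$$\partial_\tau q+\varepsilon V_b\cdot\nabla q+\varepsilon q\cdot\nabla V_b-\varepsilon\Delta q+\nabla p=\operatorname{div}F_\perp,\qquad\operatorname{div}q=0,$$

$$\partial_\tau\eta+\varepsilon V_b\cdot\nabla\eta-\varepsilon\Delta\eta=-q\cdot\nabla w+\operatorname{div}F_x. \tag{16}$$

The data vanish on the wall and at $\tau=-\rho$. Galerkin's method gives a solution, which we extend by zero outside the section. Let $\omega_0$ multiply transverse components by $e^{-\sigma\tau}$ and streamwise components by $\varpi e^{-\sigma\tau}$, where $\varpi=\exp(-(|\mathbf r|-4\rho)_+)$. We claim that

$$\|\omega_0v_0\|_X\le C\varepsilon^{-1/2}\|\omega_0F\|_{L^2L^2}. \tag{17}$$

For $q$ this is the ordinary energy estimate. For $\eta$, the gradient of $w$ may be unbounded at the wall, so write $w=w'+w''$ with $w'=\chi(8\delta|\mathbf r|)w$. Lemma 1 and the interior bounds give

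$$|\nabla w'|\le C,\qquad|\varpi w''|\le C\delta^{-1}e^{4\rho-1/(8\delta)}\le\varepsilon^{1/2}.$$

Since $q\cdot\nabla w=q\cdot\nabla w'+\operatorname{div}(qw'')$ and $|\nabla\varpi|\le\varpi$, the weighted $X'$ norm of this source is at most $C\|e^{-\sigma\tau}q\|_{L^2L^2}$. The energy estimate for $\varpi e^{-\sigma\tau}\eta$ proves (17).

**The nonlinear solution:** For $n\ne0$ define

$$\mathcal C_nv=\chi_0v+\frac i{n\alpha}(v\cdot\nabla\chi_0)e_x.$$

This cutoff preserves zero divergence. Let $\vartheta(\tau)$ rise smoothly from $0$ at $\tau=-\rho$ to $1$ at $\tau=1-\rho$. For a sequence $v=(v_n)$ with $v_{-n}=\overline{v_n}$, put

$$v^\sharp=\chi_1v_0+\sum_{n\ne0}v_ne^{in\alpha x},\qquad\tilde v=v_0+\vartheta\sum_{n\ne0}(\mathcal C_nv_n)e^{in\alpha x},$$

$$N(v)=\sum_n\|\omega_nv_n\|_{L^4(I\times\mathbb R^2)}.$$

Define a quadratic map $\mathcal B$ as follows. For $n\ne0$,

$$\mathcal B_n=-\mathcal L_n^{-1}\big[1_IP\operatorname{div}(v^\sharp\otimes v^\sharp)_n\big].$$

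The component $\mathcal B_0$ solves (16) with $F=-(\tilde v\otimes\tilde v)_0$.

We have $\sigma_{j+l}\le\sigma_j+\sigma_l$, $\tau\le0$, and $\varpi=1$ on the support of $\chi_1$. Every product in a nonzero harmonic contains a factor carrying the spatial weight. In (16), $\eta$ occurs in the source only through the product $q\eta$ in $F_x$. Hölder's inequality, Lemma 2 and (17) therefore give

$$\sum_n\|\omega_n\mathcal B_n\|_X\le C\varepsilon^{-1/2}N(v)^2. \tag{18}$$

Ladyzhenskaya's inequality in the plane gives $\|\cdot\|_{L^4}\le C\varepsilon^{-1/4}\|\cdot\|_X$. Hence $N(\mathcal B(v))\le C\varepsilon^{-3/4}N(v)^2$, and the corresponding bilinear bound holds as well.

Take $a=a_0\varepsilon^{3/4}$ with a small constant $a_0$. By (15) and the contraction principle,

$$v=a\,(v^Le^{i\alpha x}+\text{c.c.})+\mathcal B(v)$$

has a solution with $N(v)\le Ca$. By (18), the last term is $O(\varepsilon^{1/4}a)$ in the weighted $X$ norm. So for large $K$,

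$$\|\tilde v_\perp^{\ne}(0)\|\ge\tfrac12a\|\Phi_\perp\|.$$

In the original units, the square of this norm is at least $\kappa a^2\varepsilon^{-2}\asymp K^{1/2-\gamma}$. This proves (7) for the flow $\mathbf U_b+\tilde v$, where $\tilde v=0$ for $\tau\le-\rho$.

**The force:** The mean equation holds up to the force already needed for $\mathbf U_b$. For $n\ne0$ use the pressure $\vartheta\chi_0p_n$, where

$$p_n=2\Gamma\operatorname{div}(v_n\cdot\nabla\mathbf U)+\Gamma\operatorname{div}\operatorname{div}(v^\sharp\otimes v^\sharp)_n.$$

The residual vanishes for $|\mathbf r|>2\rho$. It also vanishes where $|\mathbf r|<\rho$ and $\tau>1-\rho$, since there $\tilde v=v^\sharp$ and $\mathbf U_b=\mathbf U$.

On a unit neighbourhood of the remaining set, $\omega_n^{-1}\le Ce^{-\kappa\rho}$ and $|\mathbf U|\le C\rho$. There the fields $v_n$, $\nabla v_n$, $p_n$ and the quadratic products have $L^2L^2$ norms whose sum over $n\ne0$ is at most $K^Ce^{-\kappa\rho}$. By the equation, $\partial_\tau v_n$ obeys the same bound in $L^2H^{-1}$. Each term of the residual is therefore this small, and

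$$\|f\|_{L^2H^{-1}}\le K^Ce^{-\kappa\rho}. \tag{19}$$

Changing units costs a power of $K$. Since $\rho=K^{\gamma/3}$, this completes (6).

**Convex sections:** By Lemma 1, $\nabla w$ is now bounded throughout the section, so we may take $\varpi=1$. Let $\mathbf u$ be the unforced $x$-independent flow with the same initial data as $\mathbf U_b$. Energy estimates in the time $s\in[0,1]$, first for the transverse velocity and then for the streamwise velocity, give $\|\mathbf u-\mathbf U_b\|\le K^Ce^{-\rho}$.

At $\tau=-S$, with $S=\rho^{7/8}$, add to $\mathbf u$ the field $\mathbf U_b+\tilde v-\mathbf u$. Its norm is at most $K^Ce^{-\sigma S}$, which is below $\exp(-K^{\gamma/4})$ in either system of units.

Let $e$ be the difference between an unforced Leray–Hopf continuation and $\mathbf U_b+\tilde v$. Put $v^*=\sup_x|\tilde v|$, so that $\|v^*\|_{L^4(I\times\mathbb R^2)}\le Ca$. Ladyzhenskaya's inequality on each cross-section gives

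$$\int|\tilde v||e||\nabla e|\le C\|v^*\|_{L^4}\|e\|^{1/2}\|\nabla e\|^{3/2}.$$

The usual weak–strong energy inequality then yields, in integrated form,

$$\frac d{d\tau}\|e\|^2\le C\big(1+\varepsilon^{-3}\|v^*\|_{L^4}^4\big)\|e\|^2+C\varepsilon^{-1}\|f\|_{H^{-1}}^2,\qquad e(-S)=0.$$

Since $\varepsilon^{-3}a^4=a_0^4$, Gronwall's lemma and (19) give $\|e(0)\|\le K^Ce^{CS-\kappa\rho}=o(a)$. Thus (7) persists with a smaller $c_0$. ∎

## Examples of Duct Flow Instabilities

**Ducts with small $K$:** Serrin's classical energy argument [17] applies to any section. With $u_m=\sup u$, we have $\|v\|^2\le u_m\|\nabla v\|^2$, and so

$$\Big|\int v_x\,v_\perp\cdot\nabla U\Big|=\Big|\int U\,v_\perp\cdot\nabla v_x\Big|\le\tfrac12Gu_m^{3/2}\|\nabla v\|^2.$$

All unforced disturbances decay if $Gu_m^{3/2}<2$. By Lemma 1, this holds in a simply connected duct whenever $K$ is below an absolute constant. For fixed $M$ and $\gamma$, the onset of the instability (7) thus lies between two values of $K$ that do not depend on the shape.

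**Ducts with corners or fins:** The law covers all rectangles and triangles, uniformly in aspect ratio and angles. It also covers sections with thin fins attached to the wall. At the tip of a fin the shear is unbounded, but Lemma 1 keeps $K$ comparable to $G$.

**A pipe with a wire:** For this example take the outer radius as the unit of length. In the annulus $\beta<r<1$,

$$u=\frac{1-r^2}4-\frac{(1-\beta^2)\log r}{4\log\beta}\le\frac14.$$

The flow is globally stable for $G<16$. At $r=2\beta$, however, $u|\nabla u|\asymp(\beta\log^2\beta)^{-1}$, so $K\to\infty$ as $\beta\to0$ with $G$ fixed. Hence no shape-independent critical value exists once a single hole is allowed.

**The circular pipe:** Here $K=Re/(3\sqrt3)$. The proof allows any $\delta$ between $K^{-\gamma}$ and $2K^{-\gamma}$, so the wave can be fitted into a prescribed axial period. By (6), the relative $H^2$ size of the vortex is $O(Re^{-1+2\gamma})$. This approaches the stability exponent of [9] as $\gamma\to0$. Table 1 compares the results.

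| Work | Cross-section | Relative initial size | Conclusion |
|---|---|---|---|
| [9] | Circle | $o(Re^{-\beta})$ in $H^2$, any $\beta<1$ | Order-one displacement of the mean profile |
| [10] | Circle | About $2704\,Re^{-1}$ in $L^2$ | Travelling wave that never decays |
| Present | Any simply connected | Any multiple of $K^{-1}$ in $L^2$, plus the trigger in (6) | Three-dimensional transverse energy grows by $K^{1/2-\gamma}$ |

Table 1 Rigorous finite-amplitude instability results for duct flows.

## Conclusion

A finite-time form of the second law of energy gradient has been derived from the Navier–Stokes equations, with one critical value for all simply connected ducts. A vortex of arbitrarily small prescribed energy creates a streak, the streak is unstable to long waves, and the waves gain much more transverse energy than the vortex supplied. The critical value depends on the vortex strength $M$ and the exponent $\gamma$, and it has not been evaluated. Whether the motion persists for all time in a general duct, as it can in the circular pipe [10], is not settled here.
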